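\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Zero}{\operatorname{Zero}}

\title{Counting zeros of vector fields on covering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $M$ be a Galois covering of a closed manifold with deck group $G$. Kato, Kishimoto and Tsutaya proved a Poincar\'e-Hopf theorem for bounded vector fields on $M$, in which zeros are counted in the coinvariants of $\ell^\infty(G)$. We give a short elementary proof, which passes from a periodic vector field to the given one in finitely many local steps. It needs neither cohomology nor an orientation, and it applies to every tame bounded vector field.
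\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Let $M$ be a non-compact connected manifold, and let a group $G$ act on it cocompactly and properly discontinuously, so that $\pi\colon M\to M/G$ is a covering of a closed manifold. We give $M$ a metric lifted from $M/G$, and call a vector field $v$ on $M$ \emph{bounded} if $|v|$ and $|dv|$ are bounded functions. Weinberger \cite{W} identified the Euler class in bounded de Rham cohomology as the obstruction to finding a bounded vector field of unit length. Kato, Kishimoto and Tsutaya \cite{KKT1} went on to count the zeros of a bounded vector field, and obtained a Poincar\'e-Hopf theorem. The purpose of this paper is to give a simpler proof of their theorem.

The statement requires a few definitions. The group $G$ acts on the space $\ell^\infty(G)$ of bounded real functions on $G$ by $(g\phi)(h)=\phi(hg)$, and the count takes place in the module of coinvariants
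\[
  \ell^\infty(G)_G=\ell^\infty(G)/\operatorname{span}\{\phi-g\phi\mid\phi\in\ell^\infty(G),\,g\in G\}.
\]
We write $\mathbbm{1}$ for the constant function $1$. We fix a \emph{fundamental domain} $D$, by which we mean a bounded Borel subset of $M$ meeting every orbit exactly once. Following \cite{KKT1}, we call $v$ \emph{tame} if for some $\delta,\epsilon>0$, the open balls $B_\delta(x)$ with $x\in\Zero(v)$ are pairwise disjoint and $|v|\ge\epsilon$ outside their union. The local index of $v$ at an isolated zero $x$ is written $\ind_x(v)$.

\begin{theorem}
  \label{Poincare-Hopf}
  If $v$ is a tame bounded vector field on $M$, then the function
  \begin{equation}
    \label{index}
    G\to\Z,\quad g\mapsto\sum_{x\in\Zero(v)\cap gD}\ind_x(v)
  \end{equation}
  is bounded, and its class $\ind(v)$ satisfies
  \[
    \ind(v)=\chi(M/G)\mathbbm{1}\quad\text{in}\quad\ell^\infty(G)_G.
  \]
\end{theorem}

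This is \cite[Theorem 1.1]{KKT1} with two hypotheses removed: there $M/G$ is orientable and $v$ is strongly tame. The fundamental domain of \cite{KKT1} is a finite union of closed simplices, and strong tameness asks, in addition to tameness, that the zeros stay a definite distance away from the boundaries of its translates. Keeping one open simplex from each orbit turns such a domain into a fundamental domain in our sense, without changing \eqref{index} for a strongly tame field. In \cite{KKT1}, the index is introduced by means of a Thom form and then shown to be represented by \eqref{index}. We treat that definition as well, in Proposition \ref{Thom}. The main application of \cite{KKT1} follows in a few lines.

\begin{theorem}
  [{\cite[Theorem 1.2]{KKT1}}]
  \label{zeros}
  Suppose that $G$ is amenable and $\chi(M/G)\ne 0$. Then the zero set of any tame bounded vector field on $M$ is infinite.
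\end{theorem}

Let us compare our argument with the earlier ones. The proof in \cite{KKT1} analyzes the facets of a triangulated fundamental domain to get a Stokes theorem with values in $\ell^\infty(G)_G$, integrates the Thom class in bounded de Rham cohomology, and then converts the integral into local indices. Milizia \cite{M} generalized this integral and proved that it is an isomorphism in top degree. A second proof, for uniformly continuous vector fields, appears in \cite{KKT2} as part of a theory of uniform bounded cohomology, Poincar\'e duality and obstructions. We work with the zeros directly. If a vector field is altered inside disjoint sets of uniformly bounded size, then the total index in each set is preserved. So indices are only moved a bounded distance, which has no effect in $\ell^\infty(G)_G$. Finitely many such alterations lead from a periodic vector field to $v$. The one difficulty is to bound the number of zeros of the intermediate fields in $gD$ uniformly in $g$, and we overcome it by rounding the values of $v$ to a finite set.

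Several of the ideas we use are familiar. Regarding a class as unchanged by transport over bounded distances goes back to the uniformly finite homology of Block and Weinberger \cite{BW}, and Lemma \ref{cancellation} is a form of this principle. Its proof is close to the argument in \cite[Section 2.3]{M} for independence of the fundamental domain, and a lifted partition of unity is used sheet by sheet in \cite[Section 3]{M}. Rounding produces what is called finite local complexity in the theory of tilings. A related discretization is the uniform simplicial approximation of \cite{KKT2}. Perturbing by a generic constant vector is a standard use of Sard's theorem \cite{GP}. What we add is the finite chain of vector fields in Proposition \ref{chain}, which replaces the cohomology of the earlier proofs.

Manifolds have no boundary, and manifolds, actions and vector fields are smooth unless we say otherwise. Since $M/G$ is compact, a bounded subset of $M$ has compact closure and meets only finitely many translates of any other bounded subset. We use this without further comment.

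%%%%% Section 2 %%%%%

\section{Cancellation in coinvariants}\label{Cancellation in coinvariants}

In this section, we show that moving mass a bounded distance does not change its class in $\ell^\infty(G)_G$. By a \emph{measure} we mean a real valued, countably additive function $\mu$ on the bounded Borel subsets of $M$. The example to keep in mind is
\[
  \mu_u(E)=\sum_{x\in\Zero(u)\cap E}\ind_x(u)
\]
for a vector field $u$ with isolated zeros. We call $\mu$ \emph{translation bounded} if there is a constant $C$ such that $|\mu(E)|\le C$ whenever $E$ lies in a translate of $D$. In this case, we write $[\mu]\in\ell^\infty(G)_G$ for the class of the function $g\mapsto\mu(gD)$.

\begin{lemma}
  \label{cancellation}
  Let $\mu$ and $\nu$ be translation bounded measures, and let $\mathcal{U}$ be a family of pairwise disjoint non-empty open sets of uniformly bounded diameter. If $\mu(U)=\nu(U)$ for all $U\in\mathcal{U}$, and $\mu=\nu$ outside the union of $\mathcal{U}$, then $[\mu]=[\nu]$.
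\end{lemma}

\begin{proof}
  Put $\lambda=\mu-\nu$. Assign to each $U\in\mathcal{U}$ one element $g\in G$ such that $U$ meets $gD$, and let $W_g$ be the union of the sets to which $g$ is assigned. The sets $g^{-1}W_g$ lie in a common bounded neighborhood of $D$, so there is a finite set $S\subset G$ such that $W_g\subset\bigcup_{s\in S}gsD$ for all $g$. For $s\in S$, define $\phi_s\in\ell^\infty(G)$ by $\phi_s(g)=\lambda(W_g\cap gsD)$. Then
  \[
    \sum_{s\in S}\phi_s(g)=\lambda(W_g)=0\quad\text{and}\quad\sum_{s\in S}\phi_s(gs^{-1})=\sum_{s\in S}\lambda(W_{gs^{-1}}\cap gD)=\lambda(gD),
  \]
  where the last equality holds because $W_h$ can meet $gD$ only if $h\in gS^{-1}$. Thus the function $g\mapsto\lambda(gD)$ equals $\sum_{s\in S}(s^{-1}\phi_s-\phi_s)$, which is zero in $\ell^\infty(G)_G$.
\end{proof}

%%%%% Section 3 %%%%%

\section{Approximation of bounded vector fields}\label{Approximation}

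In this section, we connect a periodic vector field to an approximation of a given bounded one. Embed $M/G$ in some $\R^k$, identify $T_xM$ with $T_{\pi(x)}(M/G)\subset\R^k$, and let $P_x\colon\R^k\to T_xM$ be the orthogonal projection. Note that $P_{gx}=P_x$. By compactness of $M/G$, the Euclidean norm $\|\cdot\|$ is uniformly equivalent to the Riemannian norm on tangent vectors. The map $T(M/G)\to\R^k$ has bounded derivative on each closed disk bundle, so a bounded vector field on $M$ becomes a bounded Lipschitz map $M\to\R^k$.

\begin{proposition}
  \label{chain}
  For a bounded vector field $v$ on $M$ and $\epsilon>0$, there are vector fields $v_0,\ldots,v_m$ on $M$ with the following properties.
  \begin{enumerate}
    \item $v_0$ is the lift of a vector field on $M/G$, and $\|v_m-v\|<\epsilon$ everywhere.

    \item For $1\le j\le m$, we have $v_j=v_{j-1}$ outside $\bigcup_{g\in G}gK_j$, where $K_j$ is a compact subset of an open ball $U_j$ whose translates are pairwise disjoint.

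    \item The zeros of each $v_j$ are non-degenerate, and the number of them in $gD$ is bounded independently of $g$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take a finite set $A\subset\R^k$ such that every value of $v$ is within $\epsilon/3$ of $A$. Since $v$ is uniformly continuous and $M/G$ is compact, there are open balls $U_1,\ldots,U_m$ in $M$ whose images cover $M/G$, so small that the translates of each $U_i$ are pairwise disjoint and $v$ varies by less than $\epsilon/3$ on each translate. Choose $a_{i,g}\in A$ such that $\|a_{i,g}-v\|<2\epsilon/3$ on $gU_i$. By lifting a partition of unity of $M/G$, we get smooth functions $\rho_i\ge 0$ with compact supports $K_i\subset U_i$ such that $\sum_{i,g}\rho_i(g^{-1}x)=1$ for all $x\in M$. For $b\in\R^k$ and $0\le j\le m$, set
  \[
    v_j(x)=P_x\Bigl(b+\sum_{i=1}^j\sum_{g\in G}\rho_i(g^{-1}x)\,a_{i,g}\Bigr).
  \]
  Since $P_x$ is surjective, the map $M\times\R^k\to TM$ sending $(x,b)$ to $v_j(x)\in T_xM$ is a submersion. Almost every member of a submersive family of maps is transverse to a given submanifold \cite[Chapter 2, \S 3]{GP}. So we can fix $b$ with $\|b\|<\epsilon/3$ such that $v_0,\ldots,v_m$ are transverse to the zero section, that is, their zeros are non-degenerate.

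  Property (2) is clear. Property (1) holds because $v_0(x)=P_xb$ and
  \[
    v_m(x)-v(x)=P_x\Bigl(b+\sum_{i,g}\rho_i(g^{-1}x)\,(a_{i,g}-v(x))\Bigr).
  \]
  For (3), let $T$ be the finite set of those $h\in G$ for which some $hU_i$ meets $D$. Then
  \[
    v_j(gx)=P_x\Bigl(b+\sum_{i=1}^j\sum_{h\in T}\rho_i(h^{-1}x)\,a_{i,gh}\Bigr)\quad\text{for }x\in D.
  \]
  As $A$ and $T$ are finite, only finitely many different maps $D\to\R^k$, $x\mapsto v_j(gx)$ occur as $g$ ranges over $G$. Each of them has finitely many zeros, since $\Zero(v_j)$ is closed and discrete and $gD$ is bounded. This gives (3).
\end{proof}

%%%%% Section 4 %%%%%

\section{Poincar\'e-Hopf theorem}\label{Poincare-Hopf theorem}

In this section, we combine Lemma \ref{cancellation} and Proposition \ref{chain} to obtain the theorems of Section \ref{Introduction}. We use two classical facts on local indices, neither of which involves an orientation.

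\begin{enumerate}
  \item[(A)] A non-degenerate zero has index $\pm1$. For a vector field with isolated zeros on a closed manifold, the sum of the indices is the Euler characteristic \cite[\S 6]{Mi}.

  \item[(B)] Let $u$ and $u'$ be continuous vector fields with finitely many zeros on a manifold $U$. If the zeros of $(1-t)u+tu'$ for all $t\in[0,1]$ lie in one compact subset of $U$, then $u$ and $u'$ have the same sum of indices. This is the homotopy invariance of the degree of a vector field (see, for example, \cite{FPS}).
\end{enumerate}

\begin{proof}
  [Proof of Theorem \ref{Poincare-Hopf}]
  Choose $\delta,\epsilon>0$ such that the balls $B_\delta(x)$ with $x\in\Zero(v)$ are pairwise disjoint and $\|v\|\ge\epsilon$ outside their union $W$. Apply Proposition \ref{chain} to $v$ and $\epsilon$, and put $\mu_j=\mu_{v_j}$. These measures are translation bounded by (3) and (A). The local diffeomorphism $\pi$ maps $gD$ bijectively onto $M/G$, so (1) and (A) give $\mu_0(gD)=\chi(M/G)$ for all $g$.

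  Next, we compare $v_{j-1}$ with $v_j$. By (2), we have $\mu_{j-1}=\mu_j$ outside $\bigcup_ggU_j$. Moreover, the zeros of $(1-t)v_{j-1}+tv_j$ in $gU_j$ lie in the union of $gK_j$ and the finite set $\Zero(v_j)\cap gU_j$, so $\mu_{j-1}(gU_j)=\mu_j(gU_j)$ by (B). Then Lemma \ref{cancellation} shows $[\mu_{j-1}]=[\mu_j]$.

  Finally, we compare $v_m$ with $v$. The zeros of $(1-t)v+tv_m$ lie in the closed set where $\|v\|\le\|v_m-v\|$, which is contained in $W$ by (1). In particular, $\mu_v$ and $\mu_m$ vanish outside $W$. The part of this closed set in one ball $B_\delta(x)$ is compact, because it is bounded and is obtained by deleting the other open balls. Hence by (B),
  \[
    \ind_x(v)=\mu_v(B_\delta(x))=\mu_m(B_\delta(x))\quad\text{for }x\in\Zero(v).
  \]
  So for $E\subset gD$, $|\mu_v(E)|$ is at most the number of zeros of $v_m$ in the $\delta$-neighborhood of $gD$. This neighborhood is covered by a fixed number of translates of $D$, and so $\mu_v$ is translation bounded by (3). Thus \eqref{index} is bounded, and Lemma \ref{cancellation} applied to the balls $B_\delta(x)$ yields
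  \[
    \ind(v)=[\mu_v]=[\mu_m]=\cdots=[\mu_0]=\chi(M/G)\mathbbm{1}.\qedhere
  \]
\end{proof}

\begin{remark}
  The derivative of $v$ was used only to get uniform continuity. So the same proof works for a continuous tame vector field which is bounded and uniformly continuous as a map $M\to\R^k$ (cf.\ \cite{KKT2}). Also, the functions $\phi_s$ in Lemma \ref{cancellation} are integer valued for the measures used above, so the equality holds in the coinvariants of the bounded functions $G\to\Z$.
\end{remark}

\begin{proof}
  [Proof of Theorem \ref{zeros}]
  By amenability, there is a positive $G$-invariant linear functional $\Lambda$ on $\ell^\infty(G)$ with $\Lambda(\mathbbm{1})=1$. It factors through $\ell^\infty(G)_G$, so by Theorem \ref{Poincare-Hopf}, its value on the function \eqref{index} is $\chi(M/G)\ne 0$. By invariance, $\Lambda$ takes the same value $c\ge 0$ on the characteristic functions of all points of $G$. Since $M$ is non-compact, $G$ is infinite, so $rc\le 1$ for every positive integer $r$, and $c=0$. Hence \eqref{index} is not finitely supported, and $\Zero(v)$ is infinite.
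\end{proof}

We close by checking that the formula also holds for the index as originally defined in \cite{KKT1}, so that the two definitions agree for tame bounded vector fields. This plays no part in the proofs above. Suppose that $M/G$ is oriented, and let $\Phi$ be the pullback to $TM$ of a compactly supported closed form representing the Thom class of $T(M/G)$.

\begin{proposition}
  \label{Thom}
  For a bounded vector field $v$ on $M$, the function $g\mapsto\int_{gD}v^*\Phi$ represents $\chi(M/G)\mathbbm{1}$ in $\ell^\infty(G)_G$.
\end{proposition}

\begin{proof}
  With $U_i$, $K_i$ and $\rho_i$ as in the proof of Proposition \ref{chain}, set
  \[
    w_j(x)=\sum_{i=1}^j\sum_{g\in G}\rho_i(g^{-1}x)\,v(x)\quad\text{and}\quad\nu_j(E)=\int_Ew_j^*\Phi,
  \]
  so that $w_0=0$ and $w_m=v$. Each $w_j$ is bounded, so $w_j^*\Phi$ has bounded norm and $\nu_j$ is translation bounded. The linear homotopy from $w_{j-1}$ to $w_j$ is stationary outside $\bigcup_ggK_j$, so $w_j^*\Phi-w_{j-1}^*\Phi$ is the differential of a form supported in this set. Hence $\nu_{j-1}(gU_j)=\nu_j(gU_j)$ by the usual Stokes theorem, and $[\nu_{j-1}]=[\nu_j]$ by Lemma \ref{cancellation}. It remains to note that $\nu_0(gD)$ is the integral of the Euler class over $M/G$, which is $\chi(M/G)$ \cite[\S\S 11--12]{BT}.
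\end{proof}

\end{document}
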